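\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\wt}{wt}

\title[The equivariant Lam--Postnikov--Pylyavskyy inequality]
{A positive combinatorial formula for the equivariant
Lam--Postnikov--Pylyavskyy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam, Postnikov and Pylyavskyy proved that Littlewood--Richardson coefficients
can only grow when two partitions are replaced by their union and their
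intersection. We prove the same for equivariant Littlewood--Richardson
coefficients, in the sense of Graham positivity. More generally, we prove it on
the complete flag variety, for two Grassmannian Schubert classes whose descents
may differ. Every coefficient of the difference is an explicit sum of products
of distinct positive roots, indexed by link patterns and increasing chains of
arc diagrams. The proof resembles a method of Chou and Yu: we keep the blank tiles
of a bumpless pipedream on one side of a diagonal, and trade them for roots and
for covers in the Bruhat order.
\end{abstract}

\maketitle

\section{Introduction}

We lift the Schur positivity theorem of Lam, Postnikov and
Pylyavskyy~\cite{LPP} to torus-equivariant cohomology. The inequality is read
off from a subtraction-free formula for the difference of its two sides.

\subsection*{From Schur polynomials to equivariant Schubert classes}
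Write $[n]=\{1,\dots,n\}$. The equivariant cohomology ring of the variety of
complete flags in $\mathbb{C}^n$ is
\[
H=\Z[x_1,\dots,x_n,y_1,\dots,y_n]\big/
\bigl(f(\x)-f(\y): f\text{ symmetric}\bigr).
\]
The images $\xi_w$ of the double Schubert polynomials $\fS_w(\x;\y)$, for
$w\in S_n$, form a $\Z[\y]$-basis of $H$. An element of $H$ is \emph{Graham
positive} if its coefficients in this basis lie in
$\Z_{\ge0}[\,y_j-y_i: i<j\,]$. Graham~\cite{Gr} proved that every product
$\xi_u\xi_v$ has this property.

For $I\subseteq[n]$, let $w_I$ list the elements of $I$ and then those of its
complement, each in increasing order. Put $\xi_I=\xi_{w_I}$. If
$I=\{i_1<\dots<i_k\}$, then $\xi_I$ is represented by the factorial Schur
polynomial $s_\lambda(x_1,\dots,x_k\,|\,\y)$ with
$\lambda=(i_k-k,\dots,i_1-1)$. Set $r_I(e)=|I\cap[e,n]|$, and define sets
$I\vee J$ and $I\wedge J$ by
\[
r_{I\vee J}=\max(r_I,r_J),\qquad r_{I\wedge J}=\min(r_I,r_J).
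\]
When $|I|=|J|$, these operations are the union $\lambda\vee\mu$ and the
intersection $\lambda\wedge\mu$ of Young diagrams.

\subsection*{Positivity of differences of products}
The following theorem concerns ordinary Schur functions.

\begin{thm}[\cite{LPP}]\label{T:LPP}
For all partitions $\lambda,\mu$, the difference
$s_{\lambda\wedge\mu}s_{\lambda\vee\mu}-s_\lambda s_\mu$ is Schur positive.
\end{thm}

The original proof, which also covers skew shapes, rests on the
Temperley--Lieb immanants of Rhoades and Skandera~\cite{RS} and on a theorem of
Haiman~\cite{Ha} from Kazhdan--Lusztig theory. Nguyen and Pylyavskyy~\cite{NP}
later found a proof by crystals. Speyer~\cite{Sp} proved a stronger inequality
for Schur functions, and Guo, Kang and Liu~\cite{GKL} obtained a version for
hybrid Grothendieck polynomials.

Graham positive rules for a single product on a Grassmannian are due to Knutson
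and Tao~\cite{KT}, Molev~\cite{Mo} and Kreiman~\cite{Kr}. They do not tell us
how two products compare. Robichaux, Yadav and Yong~\cite{RYY} survey the
program of finding equivariant forms of theorems on Littlewood--Richardson
coefficients. For Theorem~\ref{T:LPP} the question is as follows.

\begin{prob}\label{Pb:main}
Show that $\xi_{I\wedge J}\,\xi_{I\vee J}-\xi_I\,\xi_J$ is Graham positive, and
give a formula that makes this visible.
\end{prob}

We recall the positivity for $|I|=|J|$ as a conjecture of Thomas and Yong,
although we were unable to confirm this attribution. We know of no earlier proof
of it. For $|I|\ne|J|$ we know of none even at $\y=0$.

Our main result solves Problem~\ref{Pb:main} for all $I$ and $J$. Call an
interval $K\subseteq[n]$ \emph{balanced} for $(I,J)$ if $|I\cap K|=|J\cap K|$.
Let $M(I,J)\in\{0,1,2\}^n$ be the sum of the indicator vectors of $I$ and $J$.
The sets $\LP(I,J)$ of link patterns, the arc diagrams $\tau_{M,\pi}$ and the
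sets $\cC(\tau)$ of increasing chains are defined in
Definitions~\ref{D:link}, \ref{D:tau} and~\ref{D:chain}.

\begin{thm}\label{T:main}
Let $I,J,I',J'\subseteq[n]$ satisfy $|I|=|I'|\le|J|=|J'|$ and
$M(I,J)=M(I',J')=M$. Suppose that every interval balanced for $(I,J)$ is
balanced for $(I',J')$. Then
\begin{equation}\label{E:main}
\xi_{I'}\,\xi_{J'}-\xi_I\,\xi_J
=\sum_{\pi\in\LP(I',J')\setminus\LP(I,J)}\ \sum_{C\in\cC(\tau_{M,\pi})}
\wt(C)\,\xi_{v(C)},
\end{equation}
and each $\wt(C)$ is a product of distinct factors $y_j-y_i$ with $i<j$.
The hypotheses hold for $(I',J')=(I\wedge J,I\vee J)$ whenever $|I|\le|J|$.
\end{thm}

Write $C_{\lambda,\mu}^\nu$ for the equivariant Littlewood--Richardson
coefficients. Taking $|I|=|J|$ gives
\[
C_{\lambda\wedge\mu,\,\lambda\vee\mu}^{\,\nu}-C_{\lambda,\mu}^{\,\nu}
\in\Z_{\ge0}[\,y_2-y_1,\ y_3-y_2,\ \dots\,].
\]
Setting $\y=0$ and letting $n$ grow recovers Theorem~\ref{T:LPP}, with a proof
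that needs neither Kazhdan--Lusztig theory nor crystals. We do not treat skew
shapes or the other inequalities of~\cite{LPP,Sp}.

\subsection*{The method of Chou and Yu}
Chou and Yu~\cite{CY} proved a positive formula for the double Edelman--Greene
coefficients of~\cite{LLS}. They start from a generating function of bumpless
pipedreams whose two alphabets are then identified, so that some blank tiles
acquire negative weights. They cut along the diagonal. On one side, each blank
tile becomes a positive root. On the other side they pass to chains in the
Bruhat order. Evaluating a product of Pieri factors in two ways then gives a
symmetry of these chains that removes the negative terms.

Our proof has a similar outline. Their symmetry does not apply as it stands, because both
of our alphabets consist of $x$-variables, and we work one tile
at a time. There are three steps.

\subsection*{Splitting products}
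To an \emph{arc diagram} $\tau$ we attach a class $\Phi(\tau)\in H$. It is a
pushforward of a Schubert class times a pipedream generating function. The
blank tiles of the Rothe pipedream are labeled by pairs $(i,j)$, and we call
$\tau$ \emph{positive} if all of them lie on the side $i<j$ of the diagonal.
Proposition~\ref{P:split} states that
\begin{equation}\label{E:introsplit}
\xi_I\,\xi_J=\sum_{\pi\in\LP(I,J)}\Phi(\tau_{M,\pi}),
\end{equation}
where each $\tau_{M,\pi}$ is positive. The summands depend on $(I,J)$ only
through $M=M(I,J)$. Since $\LP(I,J)\subseteq\LP(I',J')$ in the situation of
Theorem~\ref{T:main}, it remains to solve the next problem.

\begin{prob}\label{Pb:arc}
For a positive arc diagram $\tau$, expand $\Phi(\tau)$ in Schubert classes so
that each term is a product of distinct positive roots.
\end{prob}

\subsection*{Removing a blank tile}
The weight of a blank tile is a linear form, which can be multiplied either
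into the pipedream or into the Schubert class. The second way produces a root
$y_j-y_i$ and some Bruhat covers. A symmetry of the pushforward carries these
covers back to the pipedream. The outcome is Proposition~\ref{P:step}:
\[
\Phi(\tau)=(y_j-y_i)\,\Phi(\tau^\circ)+\sum_t\Phi(t\tau^\circ).
\]

\subsection*{Increasing chains}
In this identity, blank tiles only move away from the diagonal. If we always
remove a tile nearest to the diagonal, then no negative root occurs and no root
occurs twice. Iterating gives Proposition~\ref{P:chain}, which solves
Problem~\ref{Pb:arc}:
\begin{equation}\label{E:introchain}
\Phi(\tau)=\sum_{C\in\cC(\tau)}\wt(C)\,\xi_{v(C)}.
\end{equation}
Together, \eqref{E:introsplit} and~\eqref{E:introchain} also give a Graham
positive rule for $\xi_I\xi_J$ itself. For $|I|=|J|$ this rule is visibly
symmetric in $I$ and $J$.

Several ideas are borrowed. Splitting a product of two minors along link
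patterns, and comparing such products by a condition on intervals, is due to
Skandera~\cite{Sk} and Rhoades--Skandera~\cite{RS}. Moving a divided difference
from one factor to another is the mechanism of Knutson's descent
cycling~\cite{Kn}. The definition of $\Phi$ was suggested by deformation to the
normal cone~\cite{Fu} and by the cycles of Mirkovi\'c and Vilonen~\cite{MV},
but the proofs use no geometry.

\section{Background}

\subsection*{Permutations}
Let $S_\infty$ be the group of permutations of $\Z_{>0}$ that move finitely
many points. We write $t_{a,b}$ for a transposition, $s_a=t_{a,a+1}$, and
$\ell$ for length. For $a<b$, we have $\ell(wt_{a,b})=\ell(w)+1$ exactly when
$w(a)<w(b)$ and no $c$ with $a<c<b$ has $w(a)<w(c)<w(b)$.

The \emph{Rothe diagram} of $\sigma\in S_\infty$ is
\[
D(\sigma)=\{(a,b):\sigma(a)>b,\ \sigma^{-1}(b)>a\}.
\]
It has $\ell(\sigma)$ cells. If $\ell(\sigma s_a)<\ell(\sigma)$, then
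$D(\sigma s_a)$ arises from $D(\sigma)$ by deleting one cell and exchanging rows
$a$ and $a+1$. The same holds for $s_b\sigma$ and columns.

\subsection*{Bumpless pipedreams and double Schubert polynomials}
By~\cite{LLS,We}, $\fS_\sigma(\x;\y)$ is the generating function of the
bumpless pipedreams of $\sigma$, where a blank tile at $(a,b)$ has weight
$x_a-y_b$. The Rothe pipedream has its blank tiles on $D(\sigma)$. We need only
the following standard facts; see~\cite{AF,Ma}.

If $D(\sigma)\subseteq[k]\times[m]$, then $\fS_\sigma$ involves only
$x_1,\dots,x_k$ and $y_1,\dots,y_m$. We have $\fS_\sigma(\y;\y)=0$ for
$\sigma\neq\mathrm{id}$. Define
\[
\partial_a f=\frac{f-f|_{x_a\leftrightarrow x_{a+1}}}{x_a-x_{a+1}},\qquad
\delta_e f=\frac{f-f|_{y_e\leftrightarrow y_{e+1}}}{y_{e+1}-y_e}.
\]
Then $\partial_a\fS_w=\fS_{ws_a}$ if $\ell(ws_a)<\ell(w)$, and
$\partial_a\fS_w=0$ otherwise. Likewise $\delta_e\fS_w=\fS_{s_ew}$ if
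$\ell(s_ew)<\ell(w)$, and $\delta_e\fS_w=0$ otherwise. For $a,e<n$ these
operators act on $H$. Each $\delta_e$ commutes with each $\partial_a$ and with
multiplication by the $x$-variables, and
\begin{equation}\label{E:leibniz}
\delta_e(fg)=(\delta_ef)\,g+f\,(\delta_eg)-(y_{e+1}-y_e)(\delta_ef)(\delta_eg).
\end{equation}
Monk's rule reads
\begin{equation}\label{E:monk}
(x_a-y_{w(a)})\,\fS_w=\sum_{b>a}\fS_{wt_{a,b}}-\sum_{b<a}\fS_{wt_{a,b}},
\end{equation}
where both sums run over the $b$ with $\ell(wt_{a,b})=\ell(w)+1$. For
$w\in S_n$ and $a\le n$ it holds for the classes $\xi_w$, with $b\le n$.

The next lemma is the transition equation of Lascoux and
Sch\"utzenberger~\cite{LS}, in the form of~\cite{KV}.

\begin{lem}\label{L:transition}
Let $(a,b)\in D(\sigma)$, and suppose that no other $(a',b')\in D(\sigma)$ has
$a'\ge a$ and $b'\ge b$. Put $\sigma^\circ=\sigma t_{a,\sigma^{-1}(b)}$. Then
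$D(\sigma^\circ)=D(\sigma)\setminus\{(a,b)\}$ and
\[
\fS_\sigma=(x_a-y_b)\,\fS_{\sigma^\circ}+\sum_{a'}\fS_{\sigma^\circ t_{a',a}},
\]
summed over the $a'<a$ with $\ell(\sigma^\circ t_{a',a})=\ell(\sigma)$.
\end{lem}

\begin{lem}\label{L:unique}
Suppose that $f\in H$ satisfies $\delta_ef=0$ for all $e<n$, and that the
coefficient of $\xi_{\mathrm{id}}$ in $f$ is zero. Then $f=0$.
\end{lem}

\begin{proof}
Otherwise write $f=\sum c_w\xi_w$ and take $w$ of least length with
$c_w\neq0$. Since $w\ne\mathrm{id}$, some $e$ has $\ell(s_ew)<\ell(w)$. As
$c_{s_ew}=0$, the coefficient of $\xi_{s_ew}$ in $\delta_ef$ is
$c_w|_{y_e\leftrightarrow y_{e+1}}\ne0$.
\end{proof}

\subsection*{A pushforward and its symmetry}
From now on, fix $0\le k\le l\le n$ and put $m=n-l$. We divide the positions
$1,\dots,n$ into a \emph{first}, a \emph{middle} and a \emph{last block}, of
sizes $k$, $l-k$ and $m$. Let $\nabla$ be the product of the operators
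$\partial_a$ along a reduced word for the permutation that reverses the first
block and the last block. For $D(\sigma)\subseteq[k]\times[m]$, set
\[
G_\sigma=\fS_\sigma(x_1,\dots,x_k;\ x_n,x_{n-1},\dots,x_{l+1}).
\]
So row $a$ of a pipedream belongs to position $a$, and column $b$ belongs to
position $n+1-b$. The following symmetry says that two rows, or two columns, may
be exchanged together with their positions.

\begin{lem}\label{L:sym}
Let $u\in S_n$ and $D(\sigma)\subseteq[k]\times[m]$.
\begin{enumerate}
\item Let $a<k$ and $u(a)<u(a+1)$. Then $\nabla(\xi_uG_\sigma)$ equals
$\nabla(\xi_{us_a}G_{\sigma s_a})$ if $\ell(\sigma s_a)<\ell(\sigma)$, and is
zero otherwise.
\item Let $b<m$ and $u(n-b)<u(n-b+1)$. Then $\nabla(\xi_uG_\sigma)$ equals
$\nabla(\xi_{us_{n-b}}G_{s_b\sigma})$ if $\ell(s_b\sigma)<\ell(\sigma)$, and is
zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
For $c=a$ or $c=n-b$, we can factor $\nabla=\nabla'\partial_c$. Both
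$\partial_c(\partial_cf\cdot g)$ and $\partial_c(f\cdot\partial_cg)$ equal
$\partial_cf\cdot\partial_cg$. As $\xi_u=\partial_c\xi_{us_c}$, we obtain
$\nabla(\xi_uG_\sigma)=\nabla(\xi_{us_c}\,\partial_cG_\sigma)$. On $G_\sigma$,
the operator $\partial_a$ acts as $\partial_a$ in the first alphabet, and
$\partial_{n-b}$ acts as $\delta_b$ in the second.
\end{proof}

\section{Splitting products along link patterns}

This section reduces Problem~\ref{Pb:main} to Problem~\ref{Pb:arc}.

\subsection*{Arc diagrams and the diagonal}

\begin{defn}
Divide $\Z$ into \emph{heads}, \emph{rays} and \emph{tails}. We require that all
integers $\le0$ are heads, that all integers $>n$ are tails, and that $[n]$
contains $k$ heads, $l-k$ rays and $m$ tails. List the heads as
$p_1>p_2>\cdots$ and the tails as $q_1<q_2<\cdots$. An \emph{arc diagram} $\tau$
consists of such a division and a permutation $\sigma=\sigma(\tau)\in S_\infty$.
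Its \emph{arcs} are $q_{\sigma(a)}\to p_a$ for $a\ge1$. An arc $g\to c$ is
\emph{forward} if $g<c$, and \emph{backward} otherwise. We write $\tau(z)$ for
the other end of the arc at $z$.
\end{defn}

For a transposition $t$ of $[n]$, the diagram $t\tau$ is obtained by exchanging
the two points, together with their types and their ends of arcs.

Label row $a$ of $D(\sigma)$ by the head $p_a$, and column $b$ by the tail
$q_b$. A \emph{blank} of $\tau$ is a pair $(q_b,p_a)$ with $(a,b)\in D(\sigma)$.
Equivalently, a tail $i$ and a head $j$ form a blank $(i,j)$ when
\begin{equation}\label{E:blank}
\tau(i)<j\quad\text{and}\quad\tau(j)>i.
\end{equation}
We call $\tau$ \emph{bounded} if all its blanks lie in $[n]\times[n]$, that is,
if $D(\sigma)\subseteq[k]\times[m]$. We call $\tau$ \emph{positive} if all its
blanks $(i,j)$ have $i<j$. A positive diagram is bounded, because tails are at
least $1$ and heads are at most $n$. A blank with $j<i$ means
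$\tau(i)<j<i<\tau(j)$. Hence
\begin{equation}\label{E:pos}
\text{$\tau$ is positive if and only if no two of its backward arcs cross.}
\end{equation}

\begin{defn}
Let $z_1<\dots<z_{l-k}$ be the rays of $\tau$. Define two elements of $S_n$ by
\begin{align*}
u(\tau)&=[\,p_1,\dots,p_k,\ z_1,\dots,z_{l-k},\ q_m,\dots,q_1\,],\\
v(\tau)&=[\,p_k,\dots,p_1,\ z_1,\dots,z_{l-k},\ q_1,\dots,q_m\,].
\end{align*}
Put $\deg\tau=\ell(v(\tau))+\ell(\sigma(\tau))$. If $\tau$ is bounded, put
\[
\Phi(\tau)=\nabla\bigl(\xi_{u(\tau)}\,G_{\sigma(\tau)}\bigr)\in H.
\]
\end{defn}

Order the types by $\text{head}<\text{ray}<\text{tail}$. Then $\ell(v(\tau))$
counts the pairs $e<e'$ in $[n]$ in which $e$ has the larger type. If $\tau$ has
no blanks, then $G_{\sigma(\tau)}=1$ and
\begin{equation}\label{E:noblank}
\Phi(\tau)=\xi_{v(\tau)}.
\end{equation}

\begin{rem}\label{R:mirror}
The reflection $z\mapsto n+1-z$, with heads and tails interchanged, turns arc
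diagrams for $(k,l)$ into arc diagrams for $(n-l,n-k)$. It inverts $\sigma$, and
it preserves the degree and the property of being a forward arc. We refer to it
as the \emph{mirror image}.
\end{rem}

\subsection*{Link patterns}

\begin{defn}\label{D:link}
Let $M\in\{0,1,2\}^n$ have sum $k+l$. A \emph{link pattern} for $M$ is a
partition of $\{e:M_e=1\}$ into pairs, called \emph{arcs}, and $l-k$
singletons, called \emph{rays}. We require that no two arcs cross and that no
ray lies between the ends of an arc.

Let $|I|=k$ and $|J|=l$. Then $\LP(I,J)$ is the set of link patterns for
$M(I,J)$ in which every ray lies in $J$, and every arc has one end in $I$ and
the other in $J$.
\end{defn}

\begin{defn}\label{D:tau}
Let $\pi$ be a link pattern for $M$. The arc diagram $\tau_{M,\pi}$ has the rays
of $\pi$, and its forward arcs are the arcs of $\pi$. Its remaining heads are
the $e\le0$ and the $e$ with $M_e=2$. Its remaining tails are the $e>n$ and the
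$e$ with $M_e=0$. These are joined by backward arcs, by reading heads as opening
brackets and tails as closing brackets. We abbreviate
$\Phi_{M,\pi}=\Phi(\tau_{M,\pi})$.
\end{defn}

Bracket matching is the only way to join these points by noncrossing backward
arcs. By~\eqref{E:pos}, $\tau_{M,\pi}$ is the unique positive diagram with these
types and these forward arcs.

\begin{pro}\label{P:split}
If $|I|=k$, $|J|=l$ and $M=M(I,J)$, then
\[
\xi_I\,\xi_J=\sum_{\pi\in\LP(I,J)}\Phi_{M,\pi}.
\]
\end{pro}

The proof is given at the end of Section~\ref{S:chains}. We now compare the sums
for two pairs.

\begin{lem}\label{L:compare}
Under the hypotheses of Theorem~\ref{T:main}, we have
$\LP(I,J)\subseteq\LP(I',J')$. These hypotheses hold for
$(I',J')=(I\wedge J,I\vee J)$ whenever $|I|\le|J|$.
\end{lem}

\begin{proof}
Let $\pi\in\LP(I,J)$, and let $\{g<h\}$ be an arc of $\pi$. The points $e$ with
$g<e<h$ and $M_e=1$ are matched among themselves. So $[g,h]$ and $[g+1,h-1]$ are
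balanced for $(I,J)$, and hence for $(I',J')$. Therefore one of $g,h$ lies in
$I'$ and the other in $J'$. As $|J'|-|I'|=l-k$, all $l-k$ rays must lie in $J'$.
Thus $\pi\in\LP(I',J')$.

Now let $(I',J')=(I\wedge J,I\vee J)$. Then $|I'|=|I|$, $|J'|=|J|$ and
$r_{I'}+r_{J'}=r_I+r_J$, so $M(I',J')=M(I,J)$. An interval $[g,h]$ is balanced
for $(I,J)$ exactly when $r_J-r_I$ takes the same value at $g$ and $h+1$. In
that case so does $r_{J'}-r_{I'}=|r_J-r_I|$.
\end{proof}

By Proposition~\ref{P:split} and Lemma~\ref{L:compare}, the left side
of~\eqref{E:main} is a sum of classes $\Phi_{M,\pi}$. It remains to solve
Problem~\ref{Pb:arc}.

\section{Blank tiles and increasing chains}\label{S:chains}

\subsection*{Preparation}
A blank $(i,j)$ of $\tau$ is a \emph{corner} if no other blank $(i',j')$ has
$i'\ge i$ and $j'\le j$. This is the hypothesis of Lemma~\ref{L:transition}.

\begin{defn}
Let $(i,j)$ be a corner of a bounded diagram $\tau$. Obtain $\tau^\circ$ by
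replacing the arcs $i\to\tau(i)$ and $\tau(j)\to j$ with $i\to j$ and
$\tau(j)\to\tau(i)$. A \emph{move} at $(i,j)$ is a transposition $t$ with
$\deg(t\tau^\circ)=\deg\tau$ that is of one of two kinds:
\begin{itemize}
\item a \emph{right move} $t=t_{j,h}$, where $j<h\le n$;
\item a \emph{left move} $t=t_{g,i}$, where $1\le g<i$ and $g$ is not a tail.
\end{itemize}
A transposition of both kinds is counted twice. This can only happen if $j<i$.
\end{defn}

In the notation of Lemma~\ref{L:transition}, $\sigma(\tau^\circ)=\sigma^\circ$.
So $\tau^\circ$ has the blanks of $\tau$ other than $(i,j)$, and
$\deg\tau^\circ=\deg\tau-1$. The moves can be listed explicitly. If $h>j$ is a
head, then $t_{j,h}$ is a move exactly when it gives a Bruhat cover of
$\sigma^\circ$. With $\rho=\tau^\circ$, this says:
\begin{equation}\label{E:headmove}
\text{$\rho(h)<i$, and no head $c$ with $j<c<h$ has $\rho(h)<\rho(c)<i$.}
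\end{equation}
The other right moves are described by the next lemma, and the left moves by its
mirror image.

\begin{lem}\label{L:degree}
Let $j<h$ lie in $[n]$, where $j$ is a head of $\rho$ and $h$ is a ray or a
tail. Put $\rho'=t_{j,h}\rho$. Then $\ell(v(\rho'))>\ell(v(\rho))$. We have
$\deg\rho'=\deg\rho+1$ if and only if
\begin{itemize}
\item[(a)] no ray lies between $j$ and $h$;
\item[(b)] every head $c$ between $j$ and $h$ has $\rho(c)>\rho(j)$;
\item[(c)] if $h$ is a tail, then every tail $g$ between $j$ and $h$ has
$\rho'(g)<\rho'(j)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A$, $B$ and $R$ be the numbers of heads, tails and rays strictly between
$j$ and $h$. Counting pairs, $\ell(v)$ increases by $1+A+B+2R$ if $h$ is a tail,
and by $1+A+R$ if $h$ is a ray.

We pass from $\sigma(\rho)$ to $\sigma(\rho')$ by adjacent exchanges. First the
row of $j$ passes the rows of the $A$ heads. Then, if $h$ is a tail, the column
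of $h$ passes the columns of the $B$ tails. Each exchange changes the length by
$\pm1$. The change is $-1$ exactly when the corresponding inequality in (b) or
(c) holds. So the degree increases by at least $1$, with equality exactly under
(a), (b) and (c).
\end{proof}

The \emph{first blank} of a positive diagram is the blank $(i,j)$ for which
$(j-i,\,i)$ is lexicographically least. It is a corner.

\begin{defn}\label{D:chain}
Let $\tau$ be positive. An \emph{increasing chain} from $\tau$ is a sequence
$C=(\tau=\tau_0,\tau_1,\dots,\tau_N)$ in which $\tau_N$ has no blanks. For
$s<N$, with $(i,j)$ the first blank of $\tau_s$, we require one of the
following:
\begin{itemize}
\item $\tau_{s+1}=\tau_s^\circ$, a step of weight $y_j-y_i$;
\item $\tau_{s+1}=t\tau_s^\circ$ for a move $t$ at $(i,j)$, a step of weight $1$.
\end{itemize}
The choice made at each step is part of the chain. Let $\wt(C)$ be the product
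of the weights, let $v(C)=v(\tau_N)$, and let $\cC(\tau)$ be the set of these
chains.
\end{defn}

We will see that every $\tau_s$ is positive and that the first blanks increase
along the chain, which explains the name.

\subsection*{Example of the argument}
Take $n=5$, $k=2$, $l=3$, $I=\{2,5\}$ and $J=\{1,3,4\}$. Then
$I\wedge J=\{2,4\}$, $I\vee J=\{1,3,5\}$ and $M=(1,1,1,1,1)$. There are five
link patterns. All of them lie in $\LP(I\wedge J,I\vee J)$.
\[
\begin{array}{c|c|c|c|l}
\text{arcs}&\text{ray}&\text{in }\LP(I,J)&\text{blanks}&\Phi_{M,\pi}\\ \hline
23,\ 45&1&\text{yes}&(2,5)&(y_5-y_2)\,\xi_{35124}+\xi_{35214}\\
12,\ 45&3&\text{yes}&(1,5)&(y_5-y_1)\,\xi_{25314}\\
25,\ 34&1&\text{no}&\text{none}&\xi_{45123}\\
14,\ 23&5&\text{no}&\text{none}&\xi_{34512}\\
12,\ 34&5&\text{no}&(1,4)&(y_4-y_1)\,\xi_{24513}+\xi_{25413}
\end{array}
\]
Consider the last row. The diagram $\tau$ has arcs $1\to2$ and $3\to4$, and
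$u(\tau)=42531$. Its single blank tile has weight $G_{\sigma(\tau)}=x_1-x_5$.
Monk's rule gives
\[
(x_1-x_5)\,\xi_{42531}=(y_4-y_1)\,\xi_{42531}+\xi_{52431},
\]
and applying $\nabla$ gives the entry in the table. In terms of chains,
$\tau^\circ$ has arcs $1\to4$ and $3\to2$ and no blanks, and the only move is
$t_{4,5}$. Adding the last three rows, we find
\[
\xi_{\{2,4\}}\,\xi_{\{1,3,5\}}-\xi_{\{2,5\}}\,\xi_{\{1,3,4\}}
=\xi_{45123}+\xi_{34512}+\xi_{25413}+(y_4-y_1)\,\xi_{24513}.
\]

\subsection*{Main arguments}
We state the basic identity for all bounded diagrams, since the proof of
Proposition~\ref{P:split} needs it once on the negative side of the diagonal.
Its proof is deferred to the next subsection.

\begin{pro}\label{P:step}
Let $(i,j)$ be a corner of a bounded diagram $\tau$.
\begin{enumerate}
\item Let $t$ be a move at $(i,j)$, and let $(g,c)$ be a blank of $t\tau^\circ$.
Then either $g<i$ and $c>j$, or $g\le i'$ and $c\ge j'$ for some blank
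$(i',j')\neq(i,j)$ of $\tau$. In particular, $t\tau^\circ$ is bounded.
\item Summing over all moves $t$ at $(i,j)$, we have
\begin{equation}\label{E:step}
\Phi(\tau)=(y_j-y_i)\,\Phi(\tau^\circ)+\sum_t\Phi(t\tau^\circ).
\end{equation}
\end{enumerate}
\end{pro}

\begin{pro}\label{P:chain}
If $\tau$ is positive, then $\cC(\tau)$ is finite and
\[
\Phi(\tau)=\sum_{C\in\cC(\tau)}\wt(C)\,\xi_{v(C)}.
\]
Each $\wt(C)$ is a product of distinct factors $y_j-y_i$ with $i<j$, and
$\ell(v(C))\ge\ell(v(\tau))$. This solves Problem~\ref{Pb:arc}.
\end{pro}

\begin{proof}
Order the pairs $1\le i<j\le n$ lexicographically by $(j-i,\,i)$. Let $(i,j)$ be
the first blank of $\tau$. The blanks of $\tau^\circ$ are the later blanks of
$\tau$. By Proposition~\ref{P:step}(1), every blank of $t\tau^\circ$ is also
above the diagonal and later than $(i,j)$. So all diagrams on the right side
of~\eqref{E:step} are positive, and the first blanks strictly increase along a
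chain. Hence chains have at most $\binom n2$ steps and no root is repeated.

Iterating~\eqref{E:step} and finishing with~\eqref{E:noblank} gives the formula.
A step either preserves $v$ or raises its length, by Lemma~\ref{L:degree} and
its mirror image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Proposition~\ref{P:split} to $(I,J)$ and to $(I',J')$, and subtract. By
Lemma~\ref{L:compare}, what remains is the sum of the $\Phi_{M,\pi}$ over
$\pi\in\LP(I',J')\setminus\LP(I,J)$. Proposition~\ref{P:chain} turns this
into~\eqref{E:main}. The last assertion of the theorem is part of
Lemma~\ref{L:compare}.
\end{proof}

\subsection*{Proofs}
It remains to prove Proposition~\ref{P:step} and then
Proposition~\ref{P:split}.

\begin{proof}[Proof of Proposition~\ref{P:step}]
Put $\rho=\tau^\circ$, $\sigma=\sigma(\tau)$ and $u=u(\tau)=u(\rho)$. Write
$j=p_a$ and $i=q_b$.

(1) Suppose first that $t=t_{j,h}$ with $h$ a head, and put $\rho'=t\rho$.
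By~\eqref{E:headmove}, $i^*:=\rho(h)$ is less than $i$. The diagram $\rho'$ has
arcs $i\to h$ and $i^*\to j$, and agrees with $\rho$ elsewhere. Let $(g,c)$ be a
blank of $\rho'$. If $g=i^*$ or $c=h$, then~\eqref{E:blank} gives $g<i$ and
$c>j$. Otherwise $\rho(g)\le\rho'(g)<c$ and $\rho(c)\ge\rho'(c)>g$, so $(g,c)$
is a blank of $\rho$.

For any other move, every exchange in the proof of Lemma~\ref{L:degree}, or in
its mirror image, lowers the length. Such an exchange deletes one cell of the
Rothe diagram and swaps two rows or two columns. So each blank of $t\rho$ has
the form $(t(i'),t(j'))$ for a blank $(i',j')$ of $\rho$. The transposition $t$
moves heads weakly to the right and tails weakly to the left. This proves~(1).

(2) Apply Lemma~\ref{L:transition} to the cell $(a,b)$. The permutations
$\sigma^\circ t_{a',a}$ in that lemma belong to the right moves $t_{j,h}$ with
$h=p_{a'}$ a head. These moves do not change $u$. Hence
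\begin{equation}\label{E:twoways}
\Phi(\tau)=\nabla\bigl((x_a-x_{n+1-b})\,\xi_u\,G_{\sigma^\circ}\bigr)
+\sum_{\substack{\text{moves }t_{j,h}\\ h\text{ a head}}}\Phi(t_{j,h}\rho).
\end{equation}
Now multiply the linear form into $\xi_u$ instead. We have $u(a)=j$ and
$u(n+1-b)=i$. Since $u$ decreases on its first block, Monk's rule for $x_a$ has
no negative terms. Since $u$ decreases on its last block, Monk's rule for
$x_{n+1-b}$ has no positive terms. Therefore
\begin{equation}\label{E:monku}
(x_a-x_{n+1-b})\,\xi_u=(y_j-y_i)\,\xi_u
+\sum_h\xi_{t_{j,h}u}+\sum_g\xi_{t_{g,i}u}.
\end{equation}
Here $h>j$ is not a head, $g<i$ is not a tail, both lie in $[n]$, and each
transposition raises the length of $u$ by one. The first term contributes
$(y_j-y_i)\Phi(\rho)$ to~\eqref{E:twoways}.

Take $t=t_{j,h}$ with $j<h\le n$ and $h$ not a head. Among the values between
$j$ and $h$, those that stand between $j$ and $h$ in $u$ are exactly the rays.
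So $t$ occurs in~\eqref{E:monku} if and only if condition (a) of
Lemma~\ref{L:degree} holds. Assume that it does. Then the middle block of $tu$
is increasing. In the first block of $tu$, move $h$ to the left past the heads
between $j$ and $h$. If $h$ is a tail of $\rho$, then also move $j$ to the right
in the last block, past the tails between $j$ and $h$. Each of these exchanges
raises the length, and the result is $u(t\rho)$.

The matching exchanges of rows and columns of $\sigma^\circ$ are those in the
proof of Lemma~\ref{L:degree}, and they end at $\sigma(t\rho)$. By
Lemma~\ref{L:sym}, $\nabla(\xi_{tu}G_{\sigma^\circ})$ equals $\Phi(t\rho)$ if all
of them lower the length, and is zero otherwise. They all lower the length
exactly when (b) and (c) hold. So the sum over $h$ in~\eqref{E:monku}
contributes the remaining right moves.

The same argument, with the first and last blocks interchanged, shows that the
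sum over $g$ contributes the left moves.
\end{proof}

We prove Proposition~\ref{P:split} by comparing the action of $\delta_e$ on its
two sides.

\begin{lem}\label{L:delta}
Let $\tau$ be bounded and $1\le e<n$. Then $\delta_e\Phi(\tau)=\Phi(s_e\tau)$ in
each of the following cases:
\begin{itemize}
\item[(i)] the type of $e$ is larger than the type of $e+1$;
\item[(ii)] $e$ and $e+1$ are both heads or both tails, and $\tau(e)<\tau(e+1)$.
\end{itemize}
In all other cases $\delta_e\Phi(\tau)=0$.
\end{lem}

\begin{proof}
With $u=u(\tau)$ and $\sigma=\sigma(\tau)$, we have
$\delta_e\Phi(\tau)=\nabla((\delta_e\xi_u)G_\sigma)$. This vanishes unless $e+1$
precedes $e$ in $u$. That happens in case (i), and when $e,e+1$ are both heads
or both tails. In case (i), $s_eu=u(s_e\tau)$ and $\sigma(s_e\tau)=\sigma$.

If $e+1=p_a$ and $e=p_{a+1}$, then $s_eu=us_a$. By Lemma~\ref{L:sym}(1), the
result is $\nabla(\xi_uG_{\sigma s_a})=\Phi(s_e\tau)$ if
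$\sigma(a)>\sigma(a+1)$, and is zero otherwise. This inequality says that
$\tau(e)<\tau(e+1)$. Two tails are handled in the same way by
Lemma~\ref{L:sym}(2).
\end{proof}

Draw a link pattern in the upper half-plane, with semicircles for arcs and
vertical half-lines for rays. Call arcs and rays \emph{strands}. Suppose that
$(M_e,M_{e+1})=(0,2)$, and let $M'$ be $M$ with these entries replaced by
$(1,1)$. A strand $S$ of a link pattern $\pi$ for $M$ is \emph{visible} if it
borders the region above the segment $[e,e+1]$. In that case we cut $S$ and
attach the two loose ends to $e$ and $e+1$. This gives a link pattern $\pi_S$
for $M'$:
\begin{itemize}
\item an arc $\{g,h\}$ with $g<e<h$ becomes the arcs $\{g,e\}$ and $\{e+1,h\}$;
\item an arc $\{h,h'\}$ with $e<h<h'$ becomes the arcs $\{e,h'\}$ and
$\{e+1,h\}$;
\item a ray $h>e$ becomes the ray $e$ and the arc $\{e+1,h\}$;
\item strands to the left of $e$ follow the mirror images of the last two rules.
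\end{itemize}
We also let $\pi_0$ be $\pi$ with the arc $\{e,e+1\}$ added.

\begin{lem}\label{L:deltalink}
Let $\pi$ be a link pattern for $M$, and let $1\le e<n$. Let $M'$ and $M''$ be
$M$ with $(M_e,M_{e+1})$ replaced by $(1,1)$ and by $(2,0)$, respectively.
\begin{enumerate}
\item If $(M_e,M_{e+1})$ is $(0,0)$, $(1,0)$, $(2,0)$, $(2,1)$ or $(2,2)$, then
$\delta_e\Phi_{M,\pi}=0$.
\item If it is $(0,1)$ or $(1,2)$, then
$\delta_e\Phi_{M,\pi}=\Phi_{s_eM,\,s_e\pi}$.
\item If it is $(1,1)$, then $\delta_e\Phi_{M,\pi}=\Phi_{M'',\bar\pi}$ when $\pi$
consists of the arc $\{e,e+1\}$ and a pattern $\bar\pi$. Otherwise
$\delta_e\Phi_{M,\pi}=0$.
\item If it is $(0,2)$, then
\[
\delta_e\Phi_{M,\pi}=2\,\Phi_{M',\pi_0}+\sum_{S\text{ visible}}\Phi_{M',\pi_S}
-(y_{e+1}-y_e)\,\Phi_{M'',\pi}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma~\ref{L:delta} to $\tau=\tau_{M,\pi}$. An entry $0$ of $M$ marks
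the tail of a backward arc, and an entry $2$ marks the head of a backward arc.

(1) Case (i) does not occur. For $(0,0)$ and $(2,2)$ the two backward arcs are
nested, so $\tau(e)>\tau(e+1)$. For $(1,0)$ with two tails, and for $(2,1)$ with
two heads, we have $\tau(e)>e>\tau(e+1)$. So case (ii) does not occur either.

(2) Either case (i) occurs, or $e$ and $e+1$ have the same type and
$\tau(e)<e<\tau(e+1)$. Applying $s_e$ preserves the direction of every arc and
the relative order of the ends of backward arcs. Hence
$s_e\tau=\tau_{s_eM,\,s_e\pi}$.

(3) Two heads, or two tails, belong to nested forward arcs, so case (ii) does
not occur. In a link pattern, a ray cannot directly follow a left end or directly
precede a right end. A left end directly followed by a right end is a single
arc. So case (i) occurs exactly when $\{e,e+1\}\in\pi$. Then $s_e$ turns this arc
into a backward arc that crosses nothing.

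(4) By case (i), $\delta_e\Phi(\tau)=\Phi(s_e\tau)$. The pair $(e,e+1)$ is the
first blank of $\tau$ or ties with it in length, so it is a corner. The diagram
$s_e\tau$ has the same $\sigma$, and this cell is now labeled $(i,j)=(e+1,e)$.
We apply Proposition~\ref{P:step} to it. The diagram $\rho=(s_e\tau)^\circ$ has
the backward arc $e+1\to e$, and its forward arcs are those of $\pi$. Its blanks
come from the other blanks of $\tau$ and remain above the diagonal. Thus
$\rho=\tau_{M'',\pi}$, which accounts for the negative term.

The transposition $t_{e,e+1}$ is both a right move and a left move, and
$t_{e,e+1}\rho=\tau_{M',\pi_0}$. This accounts for the first term. Now consider
$t=t_{e,h}$ with $h>e+1$, and recall that $\rho(e)=e+1$.

\emph{Case 1: $h$ is a head.} By~\eqref{E:headmove}, $t$ is a move exactly when
$h$ is the right end of the innermost arc of $\pi$ above $e$.

\emph{Case 2: $h$ is a ray.} Condition (b) of Lemma~\ref{L:degree} holds
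automatically for heads of backward arcs. For forward arcs, it says that no arc
of $\pi$ passes above $e$ without passing above $h$. Together with (a), it says
that the ray $h$ is visible.

\emph{Case 3: $h$ is a tail.} Conditions (a) and (b) read as in Case~2.
Condition (c) for $g=e+1$ says that $h<\rho(h)$, so $h$ is the left end of an arc
of $\pi$. Given this, (c) holds automatically for the other tails of backward
arcs. For forward arcs, it says that no arc of $\pi$ passes above $h$ without
passing above $e$. So $t$ is a move exactly when $h$ is the left end of a visible
arc.

In each case let $S$ be the strand of $\pi$ at $h$. The rays and forward arcs of
$t\rho$ form $\pi_S$. Its backward arcs are those of $\rho$ other than
$e+1\to e$, and these do not cross. Hence $t\rho=\tau_{M',\pi_S}$. The remaining
left moves are the mirror images of Cases~2 and~3, and they give the visible
strands to the left of $e$. So each visible strand occurs once.
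\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:split}]
We use induction on $\ell(w_I)+\ell(w_J)$. If $I=[k]$ and $J=[l]$, then the only
link pattern consists of rays, and both sides equal $1$.

For any other pair, we apply Lemma~\ref{L:unique} to the difference of the two
sides. The product $\xi_I\xi_J$ vanishes under $\x\mapsto\y$, so its coefficient
of $\xi_{\mathrm{id}}$ is zero. The equality $v(\tau_{M,\pi})=\mathrm{id}$ would
force $M=(2^k,1^{l-k},0^m)$, and hence $I=[k]$ and $J=[l]$. So by
Proposition~\ref{P:chain}, no $\Phi_{M,\pi}$ involves $\xi_{\mathrm{id}}$.

It remains to check that $\delta_e$ has the same effect on both sides. For a set
$K$, we have $\delta_e\xi_K=\xi_{s_eK}$ if $e\notin K$ and $e+1\in K$, and
$\delta_e\xi_K=0$ otherwise. We use~\eqref{E:leibniz} and go through the four
cases of Lemma~\ref{L:deltalink}.

In case (1), both sides are sent to zero.

In case (2), $\delta_e(\xi_I\xi_J)=\xi_{s_eI}\,\xi_{s_eJ}$. The map
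$\pi\mapsto s_e\pi$ is a bijection from $\LP(I,J)$ to $\LP(s_eI,s_eJ)$, so the
induction hypothesis applies.

In case (3), suppose first that $e$ and $e+1$ lie in the same one of $I,J$. Then
no pattern in $\LP(I,J)$ contains the arc $\{e,e+1\}$, and both sides are sent to
zero. Otherwise $\delta_e(\xi_I\xi_J)=\xi_{\bar I}\,\xi_{\bar J}$, where
$(\bar I,\bar J)$ is obtained by replacing $e+1$ with $e$. Deleting the arc
$\{e,e+1\}$ is a bijection from the patterns in $\LP(I,J)$ that contain it to
$\LP(\bar I,\bar J)$. Again the induction hypothesis applies.

In case (4), put $I^-=s_eI$ and $J^-=s_eJ$. Then
\begin{equation}\label{E:last}
\delta_e(\xi_I\xi_J)=\xi_{I^-}\xi_J+\xi_I\xi_{J^-}
-(y_{e+1}-y_e)\,\xi_{I^-}\xi_{J^-}.
\end{equation}
Since $\LP(I^-,J^-)=\LP(I,J)$, induction matches the last term
of~\eqref{E:last} with the sum of the negative terms in
Lemma~\ref{L:deltalink}(4). Also by induction, the first two terms add up to
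$\sum_{\pi'}n_{\pi'}\Phi_{M',\pi'}$. Here $\pi'$ runs over the link patterns for
$M'$, and $n_{\pi'}$ is the number of the sets $\LP(I^-,J)$ and $\LP(I,J^-)$ that
contain $\pi'$. The pairs $(I^-,J)$ and $(I,J^-)$ are the two ways of giving one
of $e,e+1$ to each set. There are three possibilities for $\pi'$.
\begin{itemize}
\item Both $e$ and $e+1$ are rays. Then $n_{\pi'}=0$.
\item $\{e,e+1\}$ is an arc. Then $\pi'=\pi_0$ for a unique $\pi$. We have
$n_{\pi'}=2$ if $\pi\in\LP(I,J)$, and $n_{\pi'}=0$ otherwise.
\item The points $e$ and $e+1$ lie on different strands, at least one of which
is an arc. Joining these strands along $[e,e+1]$ shows that $\pi'=\pi_S$ for a
unique $\pi$ and a unique visible strand $S$. If $S$ is an arc, then $e$ and
$e+1$ can be distributed exactly when its ends lie in different sets. If $S$ is
a ray, they can be distributed exactly when it lies in $J$. In both situations
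the distribution is unique. So $n_{\pi'}=1$ if $\pi\in\LP(I,J)$, and
$n_{\pi'}=0$ otherwise.
\end{itemize}
These are the multiplicities obtained by summing Lemma~\ref{L:deltalink}(4) over
$\pi\in\LP(I,J)$. This completes the induction.
\end{proof}

\end{document}
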